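# Constraining QGP droplets with high-$p_T$ hadrons to all orders in opacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadron suppression has now been measured in O-O and Ne-Ne collisions, while $p$-O collisions show none. Existing relations between systems of different size rest on calibrated models or fitted power laws. We derive inequalities that replace this input. A dispersion relation in the gluon energy turns the soft-gluon quenching exponent into an integral over a positive measure. This holds to all orders in opacity, for any expanding medium, and for both Yukawa and hard-thermal-loop scattering. Consider similar droplets of quark-gluon plasma (QGP) whose sizes and temperatures are in the ratios $\lambda$ and $\theta$, and let $\kappa=\lambda\theta$ and $\sigma=\lambda\theta^2$. For power-law spectra, the logarithm of the suppression factor $Q$ is convex and non-increasing in $\kappa$ at fixed $p_T/\sigma$. For $\kappa\le1$ this gives $Q_1(p_T/\sigma)\le Q_2(p_T)\le Q_1(p_T/\sigma)^\kappa$. The result includes collisional energy loss and geometric fluctuations, contains no coupling constant, and has optimal exponents. The upper bound extends to droplets that form late or are dilute. We also bound the error of the first order in opacity, the size dependence of radiative and collisional quenching, and an energy average of heavy-quark radiation.

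## 1 Introduction

The suppression of energetic hadrons is the most direct evidence that partons interact with the matter formed in nuclear collisions. In minimum-bias reactions it is quantified by

$$R_{AB}(p_T)=\frac{1}{AB}\,\frac{d\sigma_{AB\to h}/dp_T}{d\sigma_{pp\to h}/dp_T}.\tag{1.1}$$

Ke and Vitev [1] computed this ratio from Pb-Pb down to $p$-Pb, combining cold nuclear matter (CNM) effects, collisional energy loss, and radiation at first order in opacity. They predicted sizable quenching in O-O and found that collisions gain importance as the system shrinks. They also concluded that a hydrodynamic QGP over-suppresses the $p$-Pb spectra, although they could not exclude a medium far from equilibrium.

Data have since sharpened the question. CMS observed suppression in O-O and Ne-Ne [2, 3]. ALICE found $R_{p\rm O}$ compatible with unity and $R_{\rm OO}/R_{p\rm O}^2$ below the no-quenching expectation [4]. Calibrated models describe the symmetric systems, but the trend they give disagrees with asymmetric collisions [5]. Data-driven studies extract an effective power of the path length [6, 7]. Meanwhile, the BDMPS-Z radiation spectrum [8] has been resummed to all orders numerically [9], through overlapping expansions [10], and most recently as a Poisson average of Gaussian scatterings [11].

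Each of these calculations evaluates a chosen medium at a chosen coupling. What has been lacking, to our knowledge, is a relation between the suppression in two different systems that holds for every such choice. This paper derives one, equations (4.4) and (4.5), together with its extension (4.7) to dissimilar droplets.

There are three reasons to want such relations. First, they remove the coupling and the scattering model from the extrapolation to small systems. Second, they hold at every opacity, so no change of approximation is needed between Pb-Pb and $p$-O. Third, they turn the absence of quenching into an upper limit on the size and density of a droplet.

We use the quenching factor of [12], the oscillator propagator of [13], and the Gaussian decomposition of [11], which is the closest technical precursor. The variable $\kappa$ is that of the conformal scaling in [14], and momentum scaling laws for quenching appear in [6, 15]. The new elements are the positive representation (3.8) and the inequalities that follow from it.

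Section 2 sets up the factorized spectrum, and section 3 derives the positive representation. Section 4 obtains the size dependence, which section 5 applies to LHC systems. We conclude in section 6. The analytic estimates are collected in appendix A.

## 2 Factorization with initial and final-state effects

We write $R_{AB}=C_{AB}\,Q_{AB}$, where $C_{AB}$ contains the CNM effects. This separation is an approximation. All inequalities below concern the final-state factor $Q$.

Along a given path, a parton loses energy $\epsilon$ through independent soft emissions and collisions, and then fragments in vacuum. The Laplace transform of the distribution of $\epsilon$ is $e^{-\Phi(\nu)}$, where [12]

$$\Phi=\Phi^{\rm rad}+\Phi^{\rm el},\qquad \Phi^{\rm rad}(\nu)=\int_0^\infty d\omega\,\frac{dI}{d\omega}\left(1-e^{-\nu\omega}\right).\tag{2.1}$$

Let the spectrum of parton species $k$ be a positive superposition of exponentials, $d\sigma_k/dp=\int dw_k(\nu)\,e^{-\nu p}$. This covers any positive sum of terms $(p+p_0)^{-n}$ with $p_0\ge0$. Energy loss multiplies each exponential by $e^{-\Phi(\nu)}$, so that

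$$Q(p_T)=\left\langle e^{-\Phi(\nu)}\right\rangle .\tag{2.2}$$

The average runs over events, production points and directions. It also runs over $k$, $\nu$ and the fragmentation fraction $z$, with the positive weight $dw_k(\nu)\,e^{-\nu p_T/z}D_{h/k}(z)\,dz/z$.

For a power law $p^{-n}$ common to all species, $dw_k\propto\nu^{n-1}d\nu$. Setting $\nu=yz/p_T$ gives

$$Q(p_T)=\left\langle e^{-\Phi(yz/p_T)}\right\rangle ,\tag{2.3}$$

with the weight $y^{n-1}e^{-y}z^{n-1}D_{h/k}(z)$, which does not depend on $p_T$. Systems that we compare are assumed to have the same parton spectra.

## 3 Final-state QGP effects

### 3.1 Medium-induced radiation

The soft-gluon spectrum, integrated over all transverse momenta at fixed coupling, is [8, 13]

$$\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_R}{\omega^2}\,{\rm Re}\int_0^\infty\! dt_-\!\int_{t_-}^\infty\! dt_+\,\nabla_{\mathbf r_-}\!\cdot\nabla_{\mathbf r_+}\left[G-G_0\right]_{\mathbf r_\pm=0}.\tag{3.1}$$

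Here $G$ is the propagator of $H=(\mathbf p^2+m^2)/2\omega-iv(r,t)$, and $G_0$ is the same propagator with $v=0$. The gluon mass $m\ge0$ is constant along the path. The first order in $v$ is the GLV spectrum [16].

Following [11], we write the potential as a mixture of Gaussians,

$$v(r,t)=\int\rho(d\beta,t)\left(1-e^{-\beta r^2}\right),\qquad \rho\ge0 .\tag{3.2}$$

This is possible when the collision rate $d\Gamma/d^2\mathbf q$ is a positive superposition of Gaussians in $\mathbf q$. The Yukawa and hard-thermal-loop (HTL) rates qualify, because

$$\frac1{(q^2+\mu^2)^2}=\int_0^\infty\! d\xi\,\xi\,e^{-\xi(q^2+\mu^2)},\qquad \frac{\mu^2}{q^2(q^2+\mu^2)}=\int_0^\infty\! d\xi\left(1-e^{-\xi\mu^2}\right)e^{-\xi q^2},$$

with $\xi=1/4\beta$. We require $J=\int dt\,\sqrt t\int\rho(d\beta,t)\sqrt\beta$ to be finite. Both rates satisfy this in a finite medium, even for a Bjorken expansion that starts at $t=0$.

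We will repeatedly use

$$1-e^{-aX}\ge a\left(1-e^{-X}\right),\qquad 0\le a\le1,\quad X\ge0 .\tag{3.3}$$

Equation (3.2) shows that $v$ is non-negative and non-decreasing in $r$. With (3.3) it also gives $v(\sqrt a\,r,t)\ge a\,v(r,t)$ for $a\le1$.

### 3.2 Continuation to imaginary gluon energy

Expanding $G$ in the Gaussians of (3.2) gives a Poisson average over scatterings $(t_j,\beta_j)$ with intensity $\rho\,dt$ [11]. Each configuration is a harmonic oscillator with impulsive frequency.

Define $s=-i\omega$ and $\tau=t_+-t_-$. For an oscillator, the double gradient in (3.1) equals $-\omega^2e^{-m^2\tau/2s}/\pi S(t_+)^2$ [13], where

$$\ddot S=\frac2s\sum_j\beta_j\,\delta(t-t_j)\,S,\qquad S(t_-)=0,\quad \dot S(t_-)=1 .$$

Iterating this equation writes $S(t_+)$ as a sum over subsets of the scatterings. Each subset contributes $\prod_j(2\beta_j/s)$ times the product of the successive time gaps from $t_-$ to $t_+$.

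That product of gaps is $\tau$ times the corresponding principal minor of

$$c_{jk}=\frac{(\min(t_j,t_k)-t_-)\,(t_+-\max(t_j,t_k))}{\tau},$$

the covariance of a Brownian bridge on $[t_-,t_+]$. Indeed, the minor is the product of the conditional variances $(t_j-t_{j-1})(t_+-t_j)/(t_+-t_{j-1})$, starting from $t_0=t_-$, and this product telescopes. Hence $S(t_+)=\tau\det(1+\mathcal A/s)$, where $\mathcal A_{jk}=2\sqrt{\beta_j\beta_k}\,c_{jk}$ is positive semidefinite. We obtain

$$\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_R}{\pi}\,{\rm Re}\,F(-i\omega),\qquad F(s)=\int\frac{dt_-dt_+}{\tau^2}\,e^{-m^2\tau/2s}\left[1-\left\langle{\det}^{-2}(1+\mathcal A/s)\right\rangle_{\rm P}\right],\tag{3.4}$$

where $\langle\cdot\rangle_{\rm P}$ is the Poisson average.

Appendix A shows that $F$ is analytic for ${\rm Re}\,s>0$, is continuous up to the imaginary axis away from the origin, and obeys $|F(s)|\le J\sqrt{8/|s|}$. We may therefore integrate $2\Omega F(s)/(s^2-\Omega^2)$ around the right half-plane. The large and small arcs vanish, and $F(s^*)=F(s)^*$ gives

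$$F(\Omega)=\frac2\pi\int_0^\infty d\omega\,\frac{\Omega}{\omega^2+\Omega^2}\,{\rm Re}\,F(-i\omega),\qquad\Omega>0 .\tag{3.5}$$

The key observation is that the weight in (2.1) is a *positive* superposition of these kernels:

$$\frac{1-e^{-\nu\omega}}{\omega}=\frac2\pi\int_0^\infty d\Omega\,\frac{1-\cos\nu\Omega}{\omega^2+\Omega^2}.$$

The bound on $F$ makes the double integral absolutely convergent. Exchanging the order of integration, we find

$$\Phi^{\rm rad}(\nu)=\frac{2\alpha_sC_R}{\pi}\int_0^\infty\frac{d\Omega}{\Omega}\,(1-\cos\nu\Omega)\,F(\Omega).\tag{3.6}$$

Only real arguments of $F$ remain. For these, the factor $\det^{-2}$ is a Gaussian integral over four real components. With $\mathbf b(t)$ a standard four-dimensional Brownian bridge,

$${\det}^{-2}(1+\mathcal A/\Omega)=\Big\langle e^{-\sum_j\beta_j|\mathbf b(t_j)|^2/\Omega}\Big\rangle_{\mathbf b}.$$

The Poisson average now exponentiates and restores the original potential:

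$$F(\Omega)=\int\frac{dt_-dt_+}{\tau^2}\,e^{-m^2\tau/2\Omega}\left\langle1-e^{-X}\right\rangle_{\mathbf b},\qquad X=\int_{t_-}^{t_+}\!dt\;v\!\left(\frac{|\mathbf b(t)|}{\sqrt\Omega},t\right)\ge0 .\tag{3.7}$$

Combining (3.6) and (3.7), we arrive at

$$\Phi^{\rm rad}(\nu)=\int d\mathcal M_\nu\left(1-e^{-X}\right),\qquad d\mathcal M_\nu=\frac{2\alpha_sC_R}{\pi}\,(1-\cos\nu\Omega)\,e^{-m^2\tau/2\Omega}\,\frac{d\Omega}{\Omega}\,\frac{dt_-dt_+}{\tau^2}\,\mathcal D\mathbf b .\tag{3.8}$$

The measure $d\mathcal M_\nu$ is positive and independent of $v$. The interference effects are all retained, but no oscillating phase is left.

As a check, take $m=0$ and $v=\hat qr^2/4$ for $t<L$. Since $\langle|\mathbf b(t)|^2\rangle=4(t-t_-)(t_+-t)/\tau$, the first order gives $F=\hat qL^2/4\Omega$. Then $\Phi^{\rm rad}=\nu\,\alpha_sC_R\hat qL^2/4$, which is $\nu$ times the known mean energy loss.

Equation (3.8) also controls the opacity expansion, which is the Taylor series of $1-e^{-X}$. Suppose that the opacity $\chi=\int dt\int\rho$ is finite, so that $0\le X\le\chi$. The series for $\Phi^{\rm rad}$ then converges for every $\chi$. Its odd partial sums are upper bounds and its even partial sums are lower bounds. The first order $\Phi^{(1)}=\int d\mathcal M_\nu X$ satisfies

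$$\frac{1-e^{-\chi}}{\chi}\,\Phi^{(1)}\le\Phi^{\rm rad}\le\Phi^{(1)} .\tag{3.9}$$

### 3.3 Collisional energy loss

From here on the medium is thermal, with the local temperature as its only scale:

$$v(r,t)=T(t)\,u\big(T(t)r\big),\qquad \Phi^{\rm el}(\nu)=\int dt\,T(t)\,\psi\big(\nu T(t)\big).\tag{3.10}$$

The function $u$ is any member of the class (3.2). The function $\psi$ is any concave, non-decreasing function with $\psi(0)=0$, and it may depend on the parton species.

An energy-independent mean loss $dE/dt\propto T^2$, which approximates the prescription of [1], corresponds to linear $\psi$. Fluctuating collisions add positive mixtures of $1-e^{-\nu\epsilon}$, which belong to the same class.

Both mechanisms obey

$$\Phi(a\nu)\ge a\,\Phi(\nu),\qquad 0<a\le1 .\tag{3.11}$$

For collisions this is the concavity of $\psi$. For radiation, substitute $\Omega\to\Omega/a$ in $d\mathcal M_{a\nu}$. The cosine becomes $\cos\nu\Omega$, the mass factor does not decrease, and $X$ is replaced by a quantity no smaller than $aX$. Equation (3.3) then gives the claim.

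## 4 Medium size dependence of quenching

### 4.1 Similar droplets

We call two systems similar if their paths can be paired, with equal probabilities, so that

$$T_2(\lambda t)=\theta\,T_1(t),\qquad m_2=\theta m_1 .\tag{4.1}$$

The profiles and their fluctuations are otherwise arbitrary. We define

$$\kappa=\lambda\theta,\qquad\sigma=\lambda\theta^2 .$$

Equation (4.1) implies $v_2(r,\lambda t)=\theta v_1(\theta r,t)$. In (3.8) for system 2, substitute $t\to\lambda t$, $\mathbf b\to\sqrt\lambda\,\mathbf b$ and $\Omega\to\sigma\Omega$. The bridge distribution, the mass factor, $d\Omega/\Omega$ and $dt_-dt_+/\tau^2$ take their system-1 form. The cosine becomes $\cos\sigma\nu\Omega$, and $X_2=\kappa X_1$. Equation (3.10) gives $\Phi_2^{\rm el}(\nu)=\kappa\Phi_1^{\rm el}(\theta\nu)$. Therefore

$$\Phi_2(\nu)=\Psi(\kappa,\sigma\nu),\qquad\Psi(\kappa,\bar\nu)=\int d\mathcal M_{\bar\nu}\left(1-e^{-\kappa X_1}\right)+\kappa\,\Phi_1^{\rm el}(\bar\nu/\kappa).\tag{4.2}$$

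At fixed $\bar\nu$, both terms are non-negative, non-decreasing and concave in $\kappa$. For the first term this is immediate. For the second, set $\zeta=\bar\nu T/\kappa$. The first two $\kappa$-derivatives of $\kappa\psi(\zeta)$ are $\psi-\zeta\psi'\ge0$ and $\zeta^2\psi''/\kappa\le0$. A non-smooth $\psi$ is a limit of smooth ones.

For power-law spectra, equation (2.3) becomes

$$\mathcal Q(\kappa,P)\equiv Q_2(p_T=\sigma P)=\left\langle e^{-\Psi(\kappa,\,yz/P)}\right\rangle ,\tag{4.3}$$

and the averaging weight does not depend on $\kappa$. Thus $\mathcal Q\le1$, and $\mathcal Q$ is non-increasing in $\kappa$.

Now let $\kappa=w\kappa_a+(1-w)\kappa_b$ with $0\le w\le1$. The concavity of $\Psi$, followed by Hölder's inequality, gives

$$\mathcal Q(\kappa,P)\le\left\langle e^{-w\Psi(\kappa_a)}e^{-(1-w)\Psi(\kappa_b)}\right\rangle\le\mathcal Q(\kappa_a,P)^{w}\,\mathcal Q(\kappa_b,P)^{1-w}.\tag{4.4}$$

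This is the main result: **at fixed $p_T/\sigma$, the logarithm of the hadron suppression factor is convex and non-increasing in $\kappa$.** Taking $\kappa_a\to0$ and $\kappa_b=1$, and using monotonicity for the lower bound, we obtain

$$\boxed{\;Q_1(p_T/\sigma)\;\le\;Q_2(p_T)\;\le\;\big[Q_1(p_T/\sigma)\big]^{\kappa},\qquad\kappa\le1 .\;}\tag{4.5}$$

The coupling, the screening mass, the opacity, the spectral index, the fragmentation functions and the collisional share have all dropped out.

The exponents cannot be improved within this class of media. For a mean collisional loss alone, $\Psi$ is independent of $\kappa$, and the lower bound is an equality. For radiation alone with $u\to\varepsilon u$ and $\varepsilon\to0$, $\ln\mathcal Q$ becomes proportional to $\kappa$, which saturates the upper bound. When both mechanisms are weak, $\ln\mathcal Q$ is affine in $\kappa$ and saturates (4.4).

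### 4.2 Droplets that form late or are dilute

A small droplet need not be a copy of a large one. Quenching may begin at a fixed time, and scatterers may be scarcer than in equilibrium. The upper bound survives both effects.

Multiply $v$ and $\Phi^{\rm el}$ in system 2 by a dilution factor $f\le1$. Replace (4.1) by the weaker conditions

$$T_2(\lambda t+\delta)\ge\theta\,T_1(t),\qquad m_2\le\theta m_1,\qquad\delta\ge0,\qquad\kappa\le1 ,\tag{4.6}$$

for every pair of paths. The delay $\delta$ may differ from path to path.

In (3.8) for system 2, discard the non-negative contribution of $t_-<\delta$, shift the time by $\delta$, and rescale as before. Since $Tu(Tr)$ is non-decreasing in $T$, we have $X_2\ge f\kappa X_1$, and the mass factor is no smaller than in system 1. Equation (3.3) gives $\Phi_2^{\rm rad}(\nu)\ge f\kappa\,\Phi_1^{\rm rad}(\sigma\nu)$.

For collisions, $\Phi_2^{\rm el}(\nu)\ge f\kappa\,\Phi_1^{\rm el}(\theta\nu)\ge f\kappa\,\Phi_1^{\rm el}(\sigma\nu)$, because $\sigma\le\theta$. Jensen's inequality, $\langle Y^a\rangle\le\langle Y\rangle^a$ for $a\le1$, then yields

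$$Q_2(p_T)\le\big[Q_1(p_T/\sigma)\big]^{f\kappa}.\tag{4.7}$$

If $\sigma\le1$ as well, equation (3.11) removes the momentum shift and gives $\Phi_2(\nu)\ge f\kappa\sigma\,\Phi_1(\nu)$. We can then use the general average (2.2) in place of (2.3):

$$Q_2(p_T)\le\big[Q_1(p_T)\big]^{\gamma},\qquad\gamma=f\lambda^2\theta^3 .\tag{4.8}$$

This form does not require a power-law spectrum.

### 4.3 Radiative versus collisional quenching

Return to similar droplets with $\kappa\le1$, and consider a path along which $T(t)$ never increases. Then

$$\kappa^2\,\Phi_1^{\rm rad}(\theta\nu)\le\Phi_2^{\rm rad}(\nu)\le\kappa\,\Phi_1^{\rm rad}(\theta\nu).\tag{4.9}$$

The lower bound follows from (4.2), (3.3) and (3.11).

For the upper bound, split the rescaling $(\lambda,\theta)$ into $(1/\theta,\theta)$ followed by $(\kappa,1)$. By (4.2), the first step only replaces $\nu$ by $\theta\nu$. In the second step, compare a bridge that starts at $\kappa t_-$ in the smaller medium with the same bridge started at $t_-$ in the larger one. After a time $t'$, the former sees the temperature $T(t_-+t'/\kappa)\le T(t_-+t')$, so its $X$ is no larger. The integral over starting times supplies the factor $\kappa$.

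Dividing (4.9) by $\Phi_2^{\rm el}(\nu)=\kappa\Phi_1^{\rm el}(\theta\nu)$ shows that, at fixed $\nu T$, the collisional share cannot decrease when $\kappa$ is reduced. The ratio of radiative to collisional quenching falls by at most a factor $\kappa$.

Reference [1] considered instead a fixed Bjorken history $T\propto t^{-1/3}$, truncated at a length $L$. We take this history on $0<t<L$ and set $m=0$. Reducing $L$ to $\lambda L$ is then the similarity $\theta=\lambda^{-1/3}$, for which $\kappa=\lambda^{2/3}$ and $\sigma=\lambda^{1/3}$. At fixed $\nu$,

$$\lambda\le\frac{\Phi^{\rm rad}(\lambda L)}{\Phi^{\rm rad}(L)}\le\lambda^{1/2},\qquad\lambda^{2/3}\le\frac{\Phi^{\rm el}(\lambda L)}{\Phi^{\rm el}(L)}\le\lambda^{1/3}.\tag{4.10}$$

The collisional bounds follow from $\psi(\zeta)\le\psi(\theta\zeta)\le\theta\psi(\zeta)$ for $\theta\ge1$. The radiative lower bound is the factor $\kappa\sigma=\lambda$ found in section 4.2.

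For the radiative upper bound, first apply the rescaling $(\lambda^{1/2},\lambda^{-1/3})$. It has $\kappa'=\lambda^{1/6}$ and $\sigma'=1/\kappa'\ge1$. With $\Omega$ left unchanged, it replaces $v(r)$ by $\kappa'v(\sqrt{\sigma'}\,r)\le v(r)$, so it cannot increase $\Phi^{\rm rad}$. The remaining rescaling $(\lambda^{1/2},1)$ contributes at most $\lambda^{1/2}$ by (4.9).

The estimates $\Delta E_{\rm rad}\propto L$ and $\Delta E_{\rm el}\propto L^{1/3}$ of [1] are thus end points of the allowed ranges. With a mean collisional loss, the ratio $\Phi^{\rm rad}/\Phi^{\rm el}$ grows with a power of $L$ between $1/6$ and $2/3$, at any opacity.

### 4.4 Heavy flavor

For a quark of mass $M$ and energy $E$, we keep the full dependence on the gluon momentum fraction $x$. The helicity-conserving spectrum is (see equations (2.6), (2.12) and (2.13) of [13])

$$\frac{dI}{dx}=\frac{\alpha_s}{\pi}P(x)\,{\rm Re}\,F_x\big(-ix(1-x)E\big),\qquad P(x)=C_F\frac{1+(1-x)^2}{x}.$$

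The function $F_x$ is given by (3.4) with the replacements

$$m^2\to x^2M^2+(1-x)m^2,\qquad v(r)\to\tfrac12v(r)+\tfrac12v\big((1-x)r\big)-\frac{v(xr)}{2N_c^2}.$$

The new potential is non-negative, because $v(xr)\le v(r)$. Its Gaussian weight need not be positive, but appendix A shows that (3.5) and (3.7) still hold at finite opacity.

The mass term now depends on $x$, so the step leading to (3.6) is unavailable. We can instead apply (3.5) in $E$ at fixed $x$, which resembles the smearing of $e^+e^-$ cross sections in [17]. For $n\ge1$, define the moment $\Gamma$ that drives the in-medium evolution of the quark, and its energy average $\bar\Gamma$:

$$\Gamma(E,M)=\int_0^1dx\left[1-(1-x)^{n-1}\right]\frac{dI}{dx},\qquad\bar\Gamma(E,M)=\frac1\pi\int_0^\infty\frac{dE'}{E'}\,\frac{\Gamma(E',M)}{\cosh\ln(E'/E)} .$$

Equation (3.5) gives

$$\bar\Gamma(E,M)=\frac{\alpha_s}{\pi}\int_0^1dx\left[1-(1-x)^{n-1}\right]P(x)\,F_x\big(x(1-x)E\big).\tag{4.11}$$

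In (3.7), the quark mass enters only through $\exp[-xM^2\tau/2(1-x)E]$. Hence $\bar\Gamma$ is non-negative and non-increasing in $M$, to all orders in opacity. The substitution of section 4.1, together with (3.3), also gives

$$\kappa\,\bar\Gamma_1(E/\sigma,M/\theta)\le\bar\Gamma_2(E,M)\le\bar\Gamma_1(E/\sigma,M/\theta),\qquad\kappa\le1 .\tag{4.12}$$

Aurenche and Zakharov found that a heavy quark can radiate more than a light one in a finite plasma [18]. Equation (4.11) shows that any such excess in $\Gamma$ must be compensated at other energies. The average extends to low energies where the eikonal formula is not physical, so this is a constraint on that formula rather than directly on $D$- and $B$-meson data.

## 5 Results and discussion

### 5.1 Nuclear modifications in Pb-Pb, Xe-Xe, Ne-Ne and O-O

Boost-invariant ideal conformal hydrodynamics maps initial conditions of the same shape into histories related by (4.1). The entropy per unit rapidity scales as $\lambda^3\theta^3$. Therefore [14]

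$$\kappa=(N_2/N_1)^{1/3},\qquad\sigma=\kappa^2/\lambda,\qquad N=dN_{\rm ch}/d\eta .\tag{5.1}$$

Viscosity, a fixed onset time, the transition temperature and nucleon-scale fluctuations all break this similarity. It is a hypothesis, and the bounds test it.

In the simplest geometry, $N\propto A$ and radii scale as $A^{1/3}$. Then $\theta=1$ and $\kappa=\sigma=(A_2/A_1)^{1/3}$. Table 1 lists the consequences of (4.5), with the roles of the two systems exchanged when $\kappa>1$.

| System | $\kappa$ relative to O-O | Range of $Q(\kappa p_T)$ |
|---|---|---|
| $^4$He-$^4$He | 0.630 | $q\le Q\le q^{0.630}$ |
| Ne-Ne | 1.077 | $q^{1.077}\le Q\le q$ |
| Xe-Xe | 2.005 | $q^{2.005}\le Q\le q$ |
| Pb-Pb | 2.351 | $q^{2.351}\le Q\le q$ |

*Table 1. Bounds for similar droplets with $\theta=1$, in terms of $q=Q_{\rm OO}(p_T)$.*

The Ne-Ne range is narrow. The smallest measured $R_{\rm OO}$ is $0.69\pm0.04$ [2]. For any $q\ge0.69$, the two bounds differ by less than 3%. This is below the 5.7% normalization uncertainty of the present Ne-Ne measurement [3]. Adding Pb-Pb through (4.4) narrows the range further:

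$$Q_{\rm OO}(p_T)^{1.077}\le Q_{\rm NeNe}(1.077\,p_T)\le Q_{\rm OO}(p_T)^{0.943}\,Q_{\rm PbPb}(2.35\,p_T)^{0.057}.\tag{5.2}$$

The last row of the table gives $Q_{\rm OO}(p_T)\le Q_{\rm PbPb}(2.35\,p_T)^{0.425}$. This is the least suppression that a rescaled Pb-Pb plasma can produce in O-O, and it requires no calibration of the coupling. The geometric input does matter: using the charge radii, $\lambda\simeq0.49$, changes the momentum factor from 2.35 to 2.7.

A significant violation after CNM corrections could not be repaired by changing the coupling, the kernel $u$, or the collisional share. It would show that the droplets are not similar, or that one of the approximations of sections 2 and 3 fails.

### 5.2 Small systems

Reference [1] estimated that 30-40% O-O events and the top 1% of $p$-Pb events have about the same multiplicity. For similar droplets this means $\kappa=1$. The two bounds in (4.5) then coincide and reproduce the result of dimensional analysis, $Q_{p\rm Pb}(p_T)=Q_{\rm OO}(\lambda p_T)$. Where $Q$ rises with $p_T$, the more compact system must be the *more* suppressed one.

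More generally, equation (4.8) limits any droplet that satisfies (4.6) with $\sigma\le1$:

$$f\lambda^2\theta^3\le\frac{\ln Q_2(p_T)}{\ln Q_1(p_T)} .\tag{5.3}$$

This extends the model-based exclusion in [1] to all couplings and opacities. It also quantifies the dilute scenario that was left open there.

For $p$-O, the CNM factors can be removed. They largely cancel in $\mathcal S=R_{\rm OO}/R_{p\rm O}^2$ [19], leaving $\mathcal S=Q_{\rm OO}/Q_{p\rm O}^2$. Equation (4.8) gives $\mathcal S\ge Q_{\rm OO}^{1-2\gamma}$. Since $Q_{\rm OO}\le1$,

$$\mathcal S<1\quad\Longrightarrow\quad f\lambda^2\theta^3<\tfrac12 .\tag{5.4}$$

For droplets of the same shape, the condition reads $fN_{p\rm O}/N_{\rm OO}<\lambda/2$, where the multiplicities refer to events that contain the hard scattering.

ALICE reports a suppression of $\mathcal S$ at $4.9\sigma$ [4], which supports (5.4). We do not assign that significance to the limit. The $p$-O and O-O data were taken at different beam energies, and they extend to momenta too low for an energy-loss description.

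A late onset can satisfy the limit without any dilution. Take Bjorken profiles on $[\tau_0,L_1]$ and $[\tau_0,L_2]$, with $L_2<L_1$ and $m=0$. Choose $\lambda=(L_2-\tau_0)/(L_1-\tau_0)$ and $\delta=(1-\lambda)\tau_0$. Then $\lambda t+\delta\le t$ for $t\ge\tau_0$, so the temperature condition in (4.6) holds with $\theta$ equal to the ratio of initial temperatures. As an illustration, $L_1=2.5$ fm, $L_2=1.5$ fm, $\tau_0=0.5$ fm and $f=\theta=1$ give $\gamma=1/4$. A reference value $Q_1=0.75$ then implies $Q_2\le0.931$.

## 6 Summary

We showed that the soft-gluon quenching exponent is an integral of $1-e^{-X}$ over a positive measure, with $X$ linear in the scattering potential. As a result, the logarithm of the hadron suppression factor of similar droplets is convex in $\kappa\propto TL$ at fixed $p_T/(T^2L)$. This gives optimal two-sided bounds between collision systems, valid to all orders in opacity, with collisional energy loss and geometric fluctuations included. The upper bound also holds for late or dilute droplets and turns small-system measurements into limits on $f\lambda^2\theta^3$.

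The inequalities are exact within the stated framework, which is not full QCD. It assumes fixed coupling, independent soft emissions, no kinematic limit on the gluon transverse momentum, and a common power-law spectrum wherever momenta are rescaled. In particular, it omits the running coupling and finite-$x$ evolution used in [1]. We have not bounded these corrections, computed absolute values of $R_{AA}$, or made a point-by-point comparison with data. For heavy quarks we obtained only energy-averaged inequalities, and a version at fixed $p_T$ remains open.

## A Analyticity and growth of $F(s)$

Assume first that the opacity is finite. Let $a_j\ge0$ be the eigenvalues of $\mathcal A$. For ${\rm Re}\,s\ge0$ and $s\ne0$,

$$|1+a_j/s|\ge1,\qquad\left|1-(1+a_j/s)^{-1}\right|\le a_j/|s| .$$

Also ${\rm Tr}\,\mathcal A\le\sum_j\beta_j\tau/2$, because $c_{jj}\le\tau/4$. Telescoping the product over eigenvalues gives

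$$\left|1-{\det}^{-2}(1+\mathcal A/s)\right|\le\min\!\left(2,\frac{2\,{\rm Tr}\,\mathcal A}{|s|}\right)\le2\sum_j\min\!\left(1,\frac{\beta_j\tau}{2|s|}\right).\tag{A.1}$$

The Poisson average replaces $\sum_j$ by $\int dt\int\rho$. The mass factor has modulus at most one. At fixed $t$ and $\tau$, the allowed values of $t_-$ fill an interval of length $\min(t,\tau)$. Setting $\tau=t\eta$, we find

$$|F(s)|\le2\int dt\int\rho(d\beta,t)\;h\!\left(\frac{\beta t}{2|s|}\right),\qquad h(\zeta)=\int_0^\infty\frac{d\eta}{\eta^2}\min(1,\eta)\min(1,\zeta\eta).$$

The last integral equals $\zeta(2-\ln\zeta)$ for $\zeta\le1$ and $2+\ln\zeta$ for $\zeta\ge1$. In both cases $h\le2\sqrt\zeta$, so

$$|F(s)|\le J\sqrt{8/|s|}.\tag{A.2}$$

The integrand of (3.4) is analytic in $s$, and (A.1) dominates it uniformly on compact sets that exclude the origin. This proves analyticity for ${\rm Re}\,s>0$ and continuity up to the boundary. The same estimate shows that $\Phi^{(1)}$ is finite.

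For the HTL rate, the opacity diverges at small $\beta$. Impose $\beta>\beta_{\min}$ and let $\beta_{\min}\to0$. Since $J$ is finite, $\sum_j\beta_j$ is finite with probability one on every bounded interval with $t_->0$, so the determinant converges. The estimate (A.1) is uniform in the cutoff. Dominated convergence then extends (3.4)–(3.8) to this case.

For the signed weight $\rho_x$ of section 4.4, let $\chi_x$ and $\chi_x'$ be the integrals of $\rho_x$ and $|\rho_x|$ over $[t_-,t_+]$. The bracket in (3.4) is the absolutely convergent series

$$e^{-\chi_x}\sum_{N\ge0}\frac1{N!}\int\prod_{j=1}^Ndt_j\,\rho_x(d\beta_j,t_j)\left[1-{\det}^{-2}(1+\mathcal A/s)\right].$$

Applying (A.1) term by term reproduces (A.2), with $|\rho_x|$ in place of $\rho$ and an extra factor $e^{\chi_x'-\chi_x}\le e^{\chi/N_c^2}$. The bound is uniform in $x$, which justifies the exchange of integrals in (4.11). At real $s$ the series resums to (3.7), regardless of the sign of $\rho_x$.

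## References

[1] W. Ke and I. Vitev, *Searching for QGP droplets with high-$p_T$ hadrons and heavy flavor*, arXiv:2204.00634.

[2] CMS Collaboration, Phys. Rev. Lett. 136 (2026) 162301, arXiv:2510.09864.

[3] CMS Collaboration, *System-size dependence of charged-particle suppression in ultrarelativistic nucleus-nucleus collisions*, arXiv:2602.21325.

[4] ALICE Collaboration, *Evidence for parton energy loss in oxygen-oxygen collisions at $\sqrt{s_{\rm NN}}=5.36$ TeV*, arXiv:2606.19967.

[5] C. Faraday, B. Bert, J. Brand, W. Vogelsang and W. A. Horowitz, *Jet quenching in the smallest hadronic collision systems*, arXiv:2604.18010.

[6] F. Arleo and G. Falmagne, *Probing the path-length dependence of parton energy loss via scaling properties in heavy ion collisions*, arXiv:2212.01324.

[7] F. A. Majeed, H. A. H. Al Naffakh, S. M. Obaid and M. A. Reishaan, arXiv:2607.25727.

[8] R. Baier, Yu. L. Dokshitzer, A. H. Mueller, S. Peigné and D. Schiff, Nucl. Phys. B 483 (1997) 291; B. G. Zakharov, JETP Lett. 63 (1996) 952.

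[9] C. Andres, L. Apolinário and F. Dominguez, arXiv:2002.01517.

[10] J. H. Isaksen, A. Takacs and K. Tywoniuk, *A unified picture of medium-induced radiation*, arXiv:2206.02811.

[11] M. Rodríguez Calvo, *A Poisson-gas approach to medium-induced gluon radiation*, arXiv:2611.11606.

[12] R. Baier, Yu. L. Dokshitzer, A. H. Mueller and D. Schiff, JHEP 09 (2001) 033, hep-ph/0106347.

[13] P. Arnold, *Simple formula for high-energy gluon bremsstrahlung in a finite, expanding medium*, arXiv:0808.2767.

[14] G. Başar and D. Teaney, *A scaling relation between pA and AA collisions*, arXiv:1312.6770.

[15] C. A. Salgado and U. A. Wiedemann, Phys. Rev. Lett. 89 (2002) 092303, hep-ph/0204221.

[16] M. Gyulassy, P. Lévai and I. Vitev, nucl-th/0006010; U. A. Wiedemann, hep-ph/0005129.

[17] E. C. Poggio, H. R. Quinn and S. Weinberg, Phys. Rev. D 13 (1976) 1958.

[18] P. Aurenche and B. G. Zakharov, *Anomalous mass dependence of radiative quark energy loss in a finite-size quark-gluon plasma*, arXiv:0907.1918.

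[19] F. Jonas, C. Loizides, A. Mazeliauskas, P. Paakkinen and N. Strangmann, *A compendium of cold-nuclear matter baseline predictions in light-ion collisions*, arXiv:2602.15928.
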